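\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainc}{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\vol{{\rm vol}}

\begin{document}

\title{Calabi--Yau manifolds with a given intersection form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson proved boundedness for Calabi--Yau threefolds of Picard number three with a given smooth cubic form, a given second Chern class and at most one rigid non-movable surface, apart from some special positions of the Chern class. The general question for threefolds has since been settled by M.-L.~Li. Here we extend Wilson's boundedness statement, up to flops, to every dimension $n\ge 3$ and every Picard number $\rho\ge 3$.

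Fix an intersection form satisfying an explicit transversality condition. The condition holds for a general form, and for $\rho=3$ it holds for every smooth plane curve whose real inflexion points are ordinary. We show that the Calabi--Yau $n$-folds with this form are bounded up to flops, provided that no two divisors can be contracted simultaneously. No Chern class is prescribed, and the number of non-movable divisors is not restricted. For a general form one may allow $\rho-2\sqrt\rho-1$ simultaneous contractions. If the second Chern class is also given, then without any hypothesis on the form or on the divisors, boundedness can fail only through K\"ahler cones which shrink towards common real zeros of the form and its Hessian.

The main tool is a numerical criterion for bigness, derived from the Hodge--Riemann relations in degree four.
\end{abstract}

\maketitle

\section*{Introduction}

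By a Calabi--Yau manifold we mean a smooth complex projective variety $X$ of dimension $n\ge 3$ with trivial canonical bundle and $H^1(\O_X)=H^2(\O_X)=0$. We fix a lattice $L$ of rank $\rho\ge 3$ with an integral symmetric $n$-linear form, which is written as a product. Put $F(D)=D^n$, and let $H$ be the Hessian determinant of $F$. We say that $X$ \emph{has form} $F$ if $H^2(X,\Z)/{\rm torsion}$, with its cup-product form, has been identified with $L$. A collection of such manifolds is \emph{bounded up to flops} if each is isomorphic in codimension one to a member of one bounded family of projective varieties.

For $n=3$, Wilson asked whether $F$ and $c_2$ determine $X$ up to finitely many families. He proved this in \cite{WilBd} for Picard number two, and also in the absence of rigid non-movable surfaces. The Main Theorem of \cite{Wil3} treats $\rho=3$, with $F$ smooth and at most one rigid non-movable surface; when the Hessian curve is singular it assumes that $c_2$ vanishes at no inflexion point. Further cases are in \cite{WilTop}. The recent preprints of Li \cite{Li1,Li2} answer the question for all simply connected Calabi--Yau threefolds. A preprint of Xu \cite{Xu} bounds the Picard number in each dimension, and all Betti numbers for $n\le 4$; those bounds do not supply a polarisation of bounded degree. Our concern is with $n\ge 4$, where the results below appear to be new.

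Two definitions are needed. Let $e(X)$ be the largest number of prime divisors contracted by a single birational contraction $X\dashrightarrow Z$, with $Z$ projective and $\Q$-factorial. Thus $0\le e(X)\le\rho-1$. Next, regard a product of $n-1$ classes as a linear form on $L_\R$, and for $\theta\in L_\R$ set
$$R_\theta=\{z\in L_\R\ :\ z\cdot\theta^{n-2}=0\}.$$
This space is zero unless $H(\theta)=0$. A real zero $\theta\ne0$ of $F$ will be called \emph{regular} if there is a real class $u$ with
$$u\cdot\theta^{n-1}>0\qquad\hbox{and}\qquad u\cdot z^2\cdot\theta^{n-3}>0\quad\hbox{for all } z\in R_\theta\setminus\{0\}.$$
We call $F$ regular if all its real zeros are. For $\rho=3$, a smooth point of the curve $F=0$ is regular whenever its tangent has contact of order at most three (Lemma 2.2).

\begin{main}
Fix $n\ge3$, $\rho\ge3$ and $F$, and consider the Calabi--Yau $n$-folds $X$ with form $F$.

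(i) If $F$ is regular, then those with $e(X)\le1$ are bounded up to flops.

(ii) Outside a proper Zariski closed subset of the space of forms, $F$ is regular, and moreover those with $e(X)\le\rho-2\sqrt\rho-1$ are bounded up to flops.

(iii) Let $F$ be arbitrary, and suppose that the form $D\mapsto c_2(X)\cdot D^{n-2}$ is also given. Let $U\subset\P(L_\R)$ be any open neighbourhood of the real locus $F=H=0$. Then those $X$ having a K\"ahler class outside $U$ are bounded up to flops. In particular, if that locus is empty, all the $X$ are bounded up to flops.
\end{main}

\begin{mainc}
Let $\rho=3$ and $n\ge3$, and suppose that $F$ defines a smooth plane curve whose real inflexion points are ordinary. The Calabi--Yau $n$-folds with form $F$ are bounded up to flops, with the possible exception of those which admit a birational contraction, but no birational morphism, onto a $\Q$-factorial projective variety of Picard number one.
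\end{mainc}

On a threefold which is general in moduli, every contracted divisor is a rigid non-movable surface, so the hypothesis of \cite{Wil3} gives $e(X)\le1$. Every inflexion point of a smooth cubic is ordinary. Part (i) therefore carries the birational content of all three cases of that theorem to arbitrary $n$ and $\rho$, and it makes no use of $c_2$. For $n=3$ with $c_2$ given, Li's theorem is stronger than ours. We do not remove the words `up to flops', and we do not treat all pairs $(F,e(X))$; see Remark 4.6.

For threefolds one has $\vol(D)\ge D^3$ for movable $D$, and this is the source of big classes in \cite{WilBd,Wil3}. It rests on the sign of the change in $D^3$ under a flop, and in higher dimensions the change has no fixed sign. Our substitute is the following criterion, which involves the derivatives of $F$ of order at most three at a single ample class.

\begin{prop}
Let $\omega$ be a real ample class on a Calabi--Yau $n$-fold, and let $v$ be a real class with $v\cdot\omega^{n-1}>0$ and $v^2\cdot\omega^{n-2}>0$. Suppose that
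$$z^2\cdot\omega^{n-2}-(n-2)\,v\cdot z^2\cdot\omega^{n-3}<0$$
for all $z\ne0$ with $v\cdot z\cdot\omega^{n-2}=0$. Then $\omega+v$ is big.
\end{prop}

\begin{rem}
The numerical conditions are open, and they make sense when $\omega^n=0$. So if ample classes on a sequence of manifolds converge to a regular zero of $F$, we obtain one rational class which is big on almost all of them, however small their K\"ahler cones are. It then remains to bound its volume, and this is where the non-movable divisors matter.
\end{rem}

The search for a big class determined by cohomological data, and the use of the Hodge index theorem on non-movable divisors, come from \cite{WilBd,Wil3}. For threefolds, Li \cite[\S\S3--4]{Li2} studies limits of ample classes, finds a common big class from convexity of the volume along a ray, and has volume estimates like that of Lemma 4.1. The Hodge--Riemann relations in degree four are what allow us to prove such convexity for $n\ge4$.

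Section 1 collects what we need about the birational models of $X$. In Section 2 we prove Proposition 0.1 and discuss regular forms. Section 3 disposes of limits of ample classes at which $F$ is positive, for arbitrary $F$. Limits at which $F$ vanishes are treated in Section 4.

\section{Chambers of the big cone and their walls}

Divisor classes are real unless stated otherwise. A class is \emph{movable} if it lies in the closed cone generated by linear systems without fixed components.

We use the Hodge index theorem in the following form. On an irreducible projective variety of dimension $d$ with nef classes $A_1,\dots,A_{d-2}$, the form $z\mapsto z^2\cdot A_1\cdots A_{d-2}$ has at most one positive eigenvalue. On a normal $\Q$-factorial variety, one of the $A_j$ may be taken to be merely movable. Indeed, on a resolution of a system without fixed components, the moving part is nef and the exceptional fixed part does not contribute; one then takes limits.

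In particular, let $\omega$ be ample on $X$, and let $B$ be a prime divisor or a non-zero movable class. The form $z\mapsto B\cdot z^2\cdot\omega^{n-3}$ has at most one positive eigenvalue and is positive at $\omega$. Hence
\begin{equation}\label{index}
B\cdot z\cdot\omega^{n-2}=0\quad\Longrightarrow\quad B\cdot z^2\cdot\omega^{n-3}\le0.
\end{equation}
We also recall that $\vol$ is continuous, that it is $C^1$ on the big cone, and that $\vol^{1/n}$ is concave there \cite{BFJ}.

Since $K_X$ is trivial, small multiples of big classes are klt adjoint classes. So \cite{BCHM}, in the form given in \cite[Theorem 3.3 and Lemma 3.5]{HM}, decomposes the big cone into a locally finite union of locally rational polyhedral \emph{chambers}. Each chamber has a \emph{model}, a birational contraction $\phi:X\dashrightarrow Z$ with $Z$ projective, $\Q$-factorial and klt, and $K_Z\sim0$. For $D$ in the chamber, $\phi_*D$ is nef and $\vol(D)=(\phi_*D)^n$. In the interior of the chamber $\phi_*D$ is ample. Pulling $\phi_*D$ back to a common resolution and pushing down to $X$ gives a movable class $P$, and
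\begin{equation}\label{zar}
D=P+N,
\end{equation}
with $N$ effective and supported on the divisors contracted by $\phi$. In the interior of the chamber all these divisors occur in $N$. This is the divisorial Zariski decomposition of \cite{Nak}, so the coefficient of a given prime divisor in $N$ is a convex function of $D$.

Call a point of a wall between chambers \emph{general} if it lies in no rational subspace of codimension two. Two chambers meet at such a point, and their models $Z_-$, $Z_+$ are related in one of two ways.
\begin{itemize}
\item At a \emph{flopping wall} there are small contractions $Z_-\to Y\leftarrow Z_+$ of relative Picard number one.
\item At a \emph{divisorial wall} there is, after relabelling, a morphism $Z_-\to Z_+=Y$ contracting one prime divisor $E$, with $-E$ relatively ample.
\end{itemize}
In both cases the point of the wall corresponds to an ample class on $Y$.

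Let $d(X)$ denote the infimum of the volumes of big integral classes on $X$.

\begin{lem}
The Calabi--Yau $n$-folds with $d(X)$ below a given bound are bounded up to flops.
\end{lem}

\begin{proof}
We use two results of Birkar \cite[Corollaries 1.4 and 1.6]{Bir} on projective klt $n$-folds with trivial canonical class. There is an $m$, depending only on $n$, such that $|mD|$ is birational for every big integral Weil divisor $D$. Also, those varieties carrying a nef and big integral Weil divisor of bounded volume form a bounded family. Now the moving part of $|mD|$ on $X$ is big, movable and integral, of volume at most $m^n\vol(D)$. It is nef on a model isomorphic to $X$ in codimension one, and the second result applies to that model.
\end{proof}

\begin{lem}
Let $Z$ be a model, and $P$ a nef class in the interior of the movable cone of $Z$. Then $z\mapsto z^2\cdot P^{n-2}$ is non-degenerate on $N^1(Z)$, with exactly one positive eigenvalue. This applies when $P$ is ample, or is a general point of a flopping wall.
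\end{lem}

\begin{proof}
Only non-degeneracy needs proof. Let $1\le k\le n-2$, and suppose that $x\cdot P^k$ has zero product with any $n-1-k$ classes. Take ample classes $A_j$ and a class $M$ in the interior of the movable cone, and put
$$g_M(y,z)=M\cdot A_1\cdots A_{n-2-k}\cdot P^{k-1}\cdot y\cdot z.$$
This form has one positive eigenvalue, with $g_M(P,P)>0$ and $g_M(P,x)=0$. Thus $g_M(x,x)\le0$. The left side is linear in $M$ and vanishes at the interior point $M=P$, so it vanishes identically. As $g_M$ is semidefinite on $P^\perp$, it follows that $x$ lies in the radical of $g_M$. Varying $M$ and the $A_j$, we see that our supposition holds with $k-1$ in place of $k$. By descending induction, $x\cdot P^{n-2}=0$ forces $x$ to have zero product with any $n-1$ classes, and so $x=0$.
\end{proof}

\begin{lem}
Let $n\ge4$, let $P$ be ample on a model $Z$, and let $v,w\in N^1(Z)$. Define $b\in N^1(Z)$ by $b\cdot P^{n-2}=v\cdot w\cdot P^{n-3}$. Then
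$$v^2\cdot w^2\cdot P^{n-4}\ \ge\ b^2\cdot P^{n-2}.$$
\end{lem}

\begin{proof}
By Lemma 1.2 and continuity we may take $P$ rational. Put $\beta=v\cdot w-b\cdot P\in H^4(Z,\R)$, and let $W\to Z$ be a resolution. Since $h^{2,0}(W)=0$ and $Z$ is $\Q$-factorial, $H^2(W,\R)$ is spanned by $N^1(Z)$ and the exceptional divisors. All these have zero product with $\beta\cdot P^{n-3}$, which therefore vanishes in $H^*(W,\R)$. By the decomposition theorem it also vanishes in the intersection cohomology of $Z$. So $\beta$ gives a real primitive class of type $(2,2)$ in $IH^4(Z)$. The Hodge--Riemann relations for intersection cohomology (\cite{Sai}, \cite[\S2.2]{dCM}) say that such a class satisfies $\beta^2\cdot P^{n-4}\ge0$. Expanding this gives the result.
\end{proof}

The next lemma is the part of the threefold flop formula \cite[\S1]{WilBd} which persists in all dimensions.

\begin{lem}
Let $P$ be a general point of a flopping wall $\ell=0$, with $\ell>0$ on the side of $Z_+$. The products $x^2\cdot P^{n-2}$ on $Z_-$ and $Z_+$ agree, and for some $c\ge0$
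$$(x^3\cdot P^{n-3})_{Z_+}-(x^3\cdot P^{n-3})_{Z_-}=c\,\ell(x)^3\quad\hbox{for all }x.$$
\end{lem}

\begin{proof}
Let $x_\pm$ be the pull-backs of $x$ from $Z_\pm$ to a common resolution. They agree when $\ell(x)=0$, so $x_--x_+=\ell(x)G$ for a fixed divisor $G$. This divisor is exceptional over both models, and it is effective by the negativity lemma. It has zero product with any $n-1$ classes pulled back from the same model. The first assertion follows by factorising $x_+^2-x_-^2$. In the same way,
$$(x_+^3-x_-^3)\cdot P^{n-3}=-\ell(x)\,G\cdot x_+\cdot x_-\cdot P^{n-3}.$$
The bilinear form $G\cdot x_+\cdot y_-\cdot P^{n-3}$ vanishes if $\ell(x)=0$ or $\ell(y)=0$, so it equals $-c\,\ell(x)\ell(y)$ for some $c$. It is non-negative for $x$ ample on $Z_+$ and $y$ ample on $Z_-$. In that case $\ell(x)\ell(y)<0$, and hence $c\ge0$.
\end{proof}

\begin{notation}
Fix a Euclidean norm $\|\cdot\|$ on $L_\R$. An \emph{unbounded sequence with limit} $\theta$ consists of Calabi--Yau manifolds $X_i$ with form $F$ and $d(X_i)\to\infty$, together with ample classes $\omega_i$ on $X_i$ converging to $\theta\ne0$. Necessarily $F(\theta)\ge0$. By Lemma 1.1, a collection which is not bounded up to flops contains such a sequence. The rays $\R_+\omega_i$ may be prescribed in advance, since we are free to pass to subsequences.
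\end{notation}

\section{Big classes near a regular zero}

\begin{proof}[Proof of Proposition 0.1]
The hypotheses are open in $(\omega,v)$, and the big cone is the interior of its closure. It is therefore enough to treat a dense set of pairs. So we assume that the segment $D_t=\omega+tv$, $0\le t\le1$, meets walls only transversally and at general points.

Let $I\subset[0,1]$ be the interval on which $D_t$ is big. We shall prove that $f(t)=\vol(D_t)$ is convex on $I$. Since $f'(0)=n\,v\cdot\omega^{n-1}>0$, this gives $f\ge\omega^n$ on $I$, and then $I=[0,1]$ by continuity.

For $t\in I$ not on a wall, let $Z_t$ be the model of $D_t$, and $P=P_t$ the resulting ample class. Products involving $P$ are computed on $Z_t$, and we use the same letter for $v$ and its push-forward. The dual space $V_t=N^1(Z_t)^*$ is the subspace of $L_\R^*$ annihilating the contracted divisors. The coefficients of the negative part of $D_t$ are non-negative, convex in $t$ and zero at $t=0$. So a divisor, once contracted, remains contracted, and $V_t$ decreases as $t$ increases.

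Let $S_t$ be the quadratic form on $V_t$ dual to $z\mapsto z^2\cdot P^{n-2}$. Explicitly,
$$S_t(\gamma)=\gamma(w),\qquad\hbox{where}\quad w\cdot P^{n-2}=\gamma .$$

\begin{claim}
Let $t_1\in I$ not lie on a wall, and let $\gamma\in V_{t_1}$ satisfy $\gamma(v)=0$. Then $S(t)=S_t(\gamma)$ extends to a concave function on $[0,t_1]$.
\end{claim}

We work first inside a chamber. Define $b$ by $b\cdot P^{n-2}=v\cdot w\cdot P^{n-3}$. Differentiating $w\cdot P^{n-2}=\gamma$ gives $w'=-(n-2)b$, and so
\begin{equation}\label{Sprime}
S'=-(n-2)\,v\cdot w^2\cdot P^{n-3}.
\end{equation}
Differentiating again and applying Lemma 1.3, we obtain
\begin{align*}
S''&=-(n-2)(n-3)\,v^2\cdot w^2\cdot P^{n-4}+2(n-2)^2\,b^2\cdot P^{n-2}\\
&\le(n-1)(n-2)\,b^2\cdot P^{n-2},
\end{align*}
the first term being absent for $n=3$. Now $b\cdot P^{n-1}=v\cdot w\cdot P^{n-2}=\gamma(v)=0$. The Hodge index theorem gives $b^2\cdot P^{n-2}\le0$, and hence $S''\le0$.

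Next consider a flopping wall $\ell=0$, with $\ell(v)>0$. By Lemmas 1.2 and 1.4, both $w$ and $S$ are continuous there. By (\ref{Sprime}), the jump in $S'$ is $-(n-2)c\,\ell(v)\ell(w)^2\le0$.

Finally consider a divisorial wall at $t=t_0$. It is crossed in the direction of the contraction $g:Z_-\to Z_+$. For $t$ just below $t_0$ we have $P_t=g^*A_t-sE$, where $A_t$ is the push-forward of $D_t$ to $Z_+$ and $s$ is a constant positive multiple of $t_0-t$. The class $A_t$ is ample for $t$ near $t_0$. Let $k\ge2$ be the codimension of $g(E)$. For $0<j<k$, the product of $E^j$ with $n-j$ classes from $Z_+$ is zero. On the other hand $E^k\cdot(g^*A_{t_0})^{n-k}\ne0$, because $-E$ is $g$-ample. Thus for classes $x,y$ from $Z_+$,
\begin{gather*}
x\cdot y\cdot P_t^{n-2}=x\cdot y\cdot A_t^{n-2}+O(s^k),\qquad x\cdot E\cdot P_t^{n-2}=O(s^{k-1}),\\
E^2\cdot P_t^{n-2}=a\,s^{k-2}+O(s^{k-1}),\quad a\ne0.
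\end{gather*}
The restriction of $S_t$ to the annihilator of $E$ is dual to the form
$$x\cdot y\cdot P_t^{n-2}-\frac{(x\cdot E\cdot P_t^{n-2})(y\cdot E\cdot P_t^{n-2})}{E^2\cdot P_t^{n-2}}\ =\ x\cdot y\cdot A_t^{n-2}+O(s^k).$$
Since $\gamma(E)=0$, the rational functions giving $S$ on the two sides of the wall differ by $O((t-t_0)^2)$. So $S$ is $C^1$ at $t_0$, and the Claim is proved.

Take $\gamma\ne0$ as in the Claim, and write $\gamma=z\cdot\omega^{n-2}$ on $X$. Then $v\cdot z\cdot\omega^{n-2}=0$, and concavity gives
$$S_{t_1}(\gamma)\ \le\ z^2\cdot\omega^{n-2}-t_1(n-2)\,v\cdot z^2\cdot\omega^{n-3}.$$
The right side is affine in $t_1$. It is negative at $0$ because $v^2\cdot\omega^{n-2}>0$, and negative at $1$ by hypothesis. So $S_{t_1}$ is negative definite on the annihilator of $v$ in $V_{t_1}$. As $S_{t_1}$ has one positive eigenvalue, this means that $v^2\cdot P_{t_1}^{n-2}>0$. Hence $f''>0$ away from the walls. Since $f$ is $C^1$, it is convex.
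\end{proof}

\begin{cor}
Let $\omega_i$ be ample classes on Calabi--Yau manifolds $X_i$ with form $F$, converging to a regular zero $\theta$. There is a class $D\in L_\Q$ which is big on $X_i$ for all large $i$, and which satisfies
\begin{equation}\label{D}
D\cdot\theta^{n-1}>0,\quad D^2\cdot\theta^{n-2}>0,\quad D\cdot z^2\cdot\theta^{n-3}>0\ \hbox{ for } z\in R_\theta\setminus\{0\}.
\end{equation}
\end{cor}

\begin{proof}
Take $u$ as in the definition of regularity. Adding a large multiple of $\theta$ preserves its properties and ensures that $u^2\cdot\theta^{n-2}>0$. The form $z^2\cdot\theta^{n-2}$ is a limit of forms with one positive eigenvalue. It is therefore negative semidefinite on the hyperplane $u\cdot z\cdot\theta^{n-2}=0$, with radical $R_\theta$. The form $u\cdot z^2\cdot\theta^{n-3}$ is positive definite on this radical. So for small $\varepsilon>0$, the pair $(\theta,\varepsilon u)$ satisfies all the inequalities of Proposition 0.1.

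These inequalities are open conditions. Choose a rational class $D$ close to $\theta+\varepsilon u$. Then (\ref{D}) holds, and Proposition 0.1 applies to $(\omega_i,D-\omega_i)$ for large $i$.
\end{proof}

\begin{lem}
(a) Let $\rho=3$. A smooth real point of the curve $F=0$ is regular if it is not an inflexion point, or is an ordinary one.

(b) For any $\rho$, a form $F$ outside a proper Zariski closed set is regular, and for all non-zero $\theta$ and $p$ the quadratic form $z\mapsto p\cdot z^2\cdot\theta^{n-3}$ has rank greater than $\rho-2\sqrt\rho$.
\end{lem}

\begin{proof}
(a) Smoothness says that $\theta^{n-1}\ne0$, which suffices when $R_\theta=0$. Otherwise $\theta$ is an inflexion point, and $R_\theta$ is spanned by a second point $z$ of the tangent line. The inflexion is ordinary exactly when $z^3\cdot\theta^{n-3}\ne0$, and we choose the sign of $z$ to make this number positive. Now take any $u$ with $u\cdot\theta^{n-1}>0$, and add to it a large multiple of $z$.

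(b) We work over $\C$. Differentiation in a non-zero direction maps the forms of any positive degree onto those of the next lower degree. So for fixed $\theta\ne0$, the form $q(z)=z^2\cdot\theta^{n-2}$ runs through all quadratic forms as $F$ varies. Consider the map
$$\Psi:(F,\theta)\longmapsto(F(\theta),q)$$
on the open set where $\theta^{n-1}\ne0$. Variations of $F$ give the hyperplane of pairs $(a,q)$ with $a=q(\theta)$. Varying $\theta$ in a direction $u$ gives the pair
$$\bigl(n\,u\cdot\theta^{n-1},\ \ z\mapsto(n-2)\,u\cdot z^2\cdot\theta^{n-3}\bigr),$$
which is not in that hyperplane if $u\cdot\theta^{n-1}\ne0$. Thus $\Psi$ is a submersion.

A general $F$ is non-singular, and by generic smoothness $\Psi(F,\cdot)$ is transverse to each of the strata $\{0\}\times\{{\rm rank}\,q=r\}$. The normal space to such a stratum is $\C\oplus{\rm Sym}^2R_\theta^*$. So at each zero $\theta$, the number $u\cdot\theta^{n-1}$ and the restriction of $u\cdot z^2\cdot\theta^{n-3}$ to $R_\theta$ can be prescribed arbitrarily. For real $F$ and $\theta$ the same is true over $\R$, which proves regularity.

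For fixed $\theta$ and $p$, the form $p\cdot z^2\cdot\theta^{n-3}$ likewise runs through all quadratic forms. The condition that it have corank at least $k$ has codimension $k(k+1)/2$, while $([\theta],[p])$ depends on $2\rho-2$ parameters. For general $F$ we therefore have $k(k+1)\le4\rho-4$, whence $k<2\sqrt\rho$.
\end{proof}

\section{Boundedness when the limit class has positive volume}

In this section $F$ is arbitrary. At a limit class where the Hessian vanishes, Proposition 0.1 may not be applicable. We use instead a similar calculation along a straight line of curve classes. The resulting estimate is analogous to an infinitesimal form of the stability theorem for convex bodies of Figalli, Maggi and Pratelli \cite{FMP}.

\begin{prop}
There is a constant $C$, depending only on $n$, with the following property. Let $\omega$ be ample on a Calabi--Yau $n$-fold, and suppose that $|w\cdot B\cdot\omega^{n-2}|\le B\cdot\omega^{n-1}$ for all effective $B$. Then $w^2\cdot\omega^{n-2}\ge-C\,\omega^n$.
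\end{prop}

\begin{proof}
For $P$ in the interior of the movable cone, let $\Phi(P)$ be the linear form $P^{n-1}$, computed on the model of any chamber containing $P$. All walls in this region are flopping walls. By Lemmas 1.4 and 1.2, $\Phi$ is $C^1$ and has invertible derivative.

Every linear form $\alpha$ which is positive on the non-zero pseudo-effective classes equals $\Phi(P)$ for a unique $P$. This is due to Lehmann and Xiao \cite{LX}, and in our setting it may be seen as follows. Maximise the volume on the compact set of pseudo-effective classes with $\alpha=1$. At a maximum $P$, the derivative of $\vol$ is a positive multiple of $\alpha$, so it vanishes on no prime divisor. Hence no chamber containing $P$ has a model which contracts a divisor, and $P$ is interior to the movable cone. Rescaling gives $\Phi(P)=\alpha$. Uniqueness follows from the concavity of $\vol^{1/n}$ and Lemma 1.2.

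Scale $\omega$ and $w$ so that $\omega^n=1$, and put $\gamma=w\cdot\omega^{n-2}$ and $s_0=1/(2n-2)$. We obtain a $C^1$ path $P=P(s)$, with $P(0)=\omega$, from
$$\Phi(P)=\omega^{n-1}+(n-1)s\gamma,\qquad|s|\le s_0.$$
After shrinking $w$ slightly and perturbing $(\omega,w)$, we may assume that the path meets walls finitely often, and only at general points. Its velocity $v$ satisfies $v\cdot P^{n-2}=\gamma$. Put $m_k=v^k\cdot P^{n-k}$ and $g=-m_2$. We must bound $g(0)$ from above.

Inside a chamber, define $b$ by $b\cdot P^{n-2}=v^2\cdot P^{n-3}$. Then $v'=-(n-2)b$, and
\begin{gather*}
m_0'=nm_1,\qquad m_1'=m_2,\qquad m_2'=-(n-2)m_3,\\
m_3'=(n-3)m_4-3(n-2)\,b^2\cdot P^{n-2}.
\end{gather*}
Lemma 1.3 and the Hodge index theorem give
$$m_3'\ \ge\ -(2n-3)\,b^2\cdot P^{n-2}\ \ge\ -(2n-3)\,m_2^2/m_0.$$
At a wall $m_0$, $m_1$ and $m_2$ are continuous, and $m_3$ jumps by $c\,\ell(v)^3\ge0$.

On pseudo-effective classes we have $|\gamma|\le\omega^{n-1}\le2\Phi(P)$. Evaluating at $P$ gives $|m_1|\le2m_0$. Hence $|\log m_0|\le2ns_0\le3/2$, so that
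$$1/5\le m_0\le5,\qquad|m_1|\le10,\qquad g\ge-m_1^2/m_0\ge-20.$$
With $\kappa=5(n-2)(2n-3)$, we conclude that $g''\ge-\kappa g^2$ in the sense of distributions. Since $g=-m_1'$, the integral of $g$ over any subinterval is at most $20$.

We may suppose that $g(0)\ge s_0^{-2}\ge16$. Let $s_1$ maximise $(s_0-|s|)^2g(s)$, and put $\delta=s_0-|s_1|$ and $g_1=g(s_1)$. Then $g_1\ge g(0)$ and $\delta^2g_1\ge1$. On the interval $|s-s_1|\le\delta/2$ we have $|g|\le4g_1$, and so $g+8\kappa g_1^2(s-s_1)^2$ is convex there. Take $h=1/(4\sqrt{\kappa g_1})$, which is at most $\delta/2$. Then
$$20\ \ge\ \int_{s_1-h}^{s_1+h}g\,ds\ \ge\ 2h\bigl(g_1-\tfrac83\kappa g_1^2h^2\bigr)\ \ge\ hg_1=\tfrac14\sqrt{g_1/\kappa}.$$
Thus $g(0)\le6400\kappa$.
\end{proof}

\begin{prop}
The limit $\theta$ of an unbounded sequence satisfies $F(\theta)=0$.
\end{prop}

\begin{proof}
We recall Khinchine's flatness theorem \cite{KL}. There is a constant $\tau$, depending only on $\rho$, such that any convex body in $L_\R$ with no interior lattice point is mapped by some non-zero integral linear form into an interval of length $\tau$.

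Suppose that $F(\theta)>0$, and write $\omega=\omega_i$. For $r>0$, consider the convex body of pseudo-effective classes $B$ on $X_i$ with $B\cdot\omega^{n-1}\le r$. Assume that it has no interior lattice point, and let $\lambda$ be the resulting integral form. The body contains the origin, so $|\lambda(B)|\le(\tau/r)\,B\cdot\omega^{n-1}$ for all effective $B$. Write $(r/\tau)\lambda=w\cdot\omega^{n-2}$. Then $|w\cdot\omega^{n-1}|\le\omega^n$, and Proposition 3.1 gives $w^2\cdot\omega^{n-2}\ge-C\omega^n$.

By the Hodge index theorem, the formula
$$|x|_\omega^2=2(x\cdot\omega^{n-1})^2/\omega^n-x^2\cdot\omega^{n-2}$$
defines a Euclidean norm, with $|x\cdot y\cdot\omega^{n-2}|\le|x|_\omega|y|_\omega$. We have shown that $|w|_\omega^2\le(C+2)\omega^n$. Some member $x$ of a fixed basis of $L$ has $|\lambda(x)|\ge1$, and so
$$r\le\tau\,|x|_\omega\sqrt{(C+2)\,\omega^n}.$$
The right side is bounded independently of $i$.

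For one fixed larger value of $r$, each $X_i$ therefore carries a big integral class $D_i$ with $D_i\cdot\omega_i^{n-1}\le r$. Concavity of $\vol^{1/n}$ gives $\vol(D_i)\le r^n/(\omega_i^n)^{n-1}$. This is bounded, contrary to $d(X_i)\to\infty$.
\end{proof}

\section{Case when the limit class is a zero of the form}

Consider now an unbounded sequence whose limit $\theta$ is a regular zero of $F$. Fix $D$ as in Corollary 2.1. Since a fixed multiple of $D$ is integral, the volume of $D$ on $X_i$ tends to infinity. Let $D=P_i+N_i$ be the decomposition (\ref{zar}) on $X_i$. The divisor $N_i$ has at most $e(X_i)$ components.

\begin{lem}
We have $D\cdot P_i\cdot\omega_i^{n-2}\to\infty$, and in particular $\|P_i\|\to\infty$. Every limit point $p$ of $P_i/\|P_i\|$ lies in $\R\theta\oplus R_\theta$.
\end{lem}

\begin{proof}
We drop the index $i$, taken to be large, and put $q(x,y)=x\cdot y\cdot\omega^{n-2}$. There are a resolution $\pi:W\to X$ and a nef class $\tilde P$ on $W$ with $\pi_*\tilde P=P$ and $\tilde P^n=\vol(D)$. Put $a_k=\tilde P^k\cdot(\pi^*\omega)^{n-k}>0$. Then $a_1=q(P,\omega)\le q(D,\omega)$. The class $\pi^*P-\tilde P$ is effective by the negativity lemma, so
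$$a_2\le\tilde P\cdot\pi^*P\cdot(\pi^*\omega)^{n-2}=q(P,P).$$

The classes $P$, $D$ and $\omega$ lie in the same half of the positive cone of $q$. Apply Cauchy--Schwarz to the components of $D$ and $\omega$ orthogonal to $P$. This gives
$$q(P,P)\,q(D,\omega)\le2\,q(P,\omega)\,q(P,D).$$
The sequence $a_k$ is log-concave by the Hodge index theorem, and hence
$$\vol(D)=a_n\le a_1\Bigl(\frac{a_2}{a_1}\Bigr)^{n-1}\le q(D,\omega)\Bigl(\frac{2\,q(P,D)}{q(D,\omega)}\Bigr)^{n-1}.$$
Since $q(D,\omega)\to D\cdot\theta^{n-1}>0$, we deduce that $q(P,D)\to\infty$.

As $q(P,\omega)$ is bounded and $q(P,P)>0$, we have $p\cdot\theta^{n-1}=0$ and $p^2\cdot\theta^{n-2}\ge0$. The form $z^2\cdot\theta^{n-2}$ has one positive eigenvalue, and $\theta$ is an isotropic vector outside its radical. So on the hyperplane $z\cdot\theta^{n-1}=0$ it is negative semidefinite, with radical $\R\theta\oplus R_\theta$. This proves the last assertion.
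\end{proof}

We pass to a subsequence along which $P_i/\|P_i\|\to p$. Then $N_i/\|P_i\|\to-p$.

\begin{prop}
(a) If each $N_i$ has at most $k$ components, then the form $z\mapsto p\cdot z^2\cdot\theta^{n-3}$ has rank at most $k+1$.

(b) For all large $i$, the divisor $N_i$ has at least two components.
\end{prop}

\begin{proof}
(a) Since the $P_i$ are movable, the form has at most one positive eigenvalue. Applying (\ref{index}) to each component of $N_i$, we see that $N_i\cdot z^2\cdot\omega_i^{n-3}\le0$ on a subspace of codimension at most $k$. In the limit, our form has at most $k$ negative eigenvalues.

(b) If not, we may assume that each $N_i$ is a positive multiple of a prime divisor. Consider the linear forms $\ell_i=N_i\cdot\omega_i^{n-2}$. By Lemma 4.1 we have $\ell_i(D)\to-\infty$, so $\|\ell_i\|\to\infty$. We may assume that $\ell_i/\|\ell_i\|$ converges to a form $\ell$.

The inequalities $0\le\ell_i(\omega_i)\le D\cdot\omega_i^{n-1}$ show that $\ell(\theta)=0$. From $P_i^2\cdot\omega_i^{n-2}\ge0$ and $\ell_i(P_i)\ge0$ we obtain
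$$2\ell_i(D)-D^2\cdot\omega_i^{n-2}\ \le\ \ell_i(N_i)\ \le\ \ell_i(D).$$
Thus $\ell_i(N_i)=O(\|\ell_i\|)$, and dividing by $\|\ell_i\|\,\|P_i\|$ gives $\ell(p)=0$.

Let $z$ be in the kernels of both $\ell_i$ and $D\cdot\omega_i^{n-2}$. Then (\ref{index}) applies to both $N_i$ and $P_i$, and so $D\cdot z^2\cdot\omega_i^{n-3}\le0$. The limiting forms $\ell$ and $D\cdot\theta^{n-2}$ are independent, since only the first vanishes at $\theta$. Hence these common kernels converge, and
$$\ell(z)=D\cdot z\cdot\theta^{n-2}=0\quad\Longrightarrow\quad D\cdot z^2\cdot\theta^{n-3}\le0.$$
Comparison with (\ref{D}) shows that $\ell$ is injective on $R_\theta$.

Write $p=a\theta+z$ with $z\in R_\theta$. Since $\ell$ vanishes at $p$ and at $\theta$, we have $z=0$, and so $a\ne0$. Therefore $\ell_i/\|P_i\|\to-a\,\theta^{n-1}\ne0$, and $\ell$ is a multiple of $\theta^{n-1}$. This form vanishes on $R_\theta$, so injectivity forces $R_\theta=0$. But then $p\cdot z^2\cdot\theta^{n-3}=a\,z^2\cdot\theta^{n-2}$ has rank $\rho\ge3$, contradicting (a).
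\end{proof}

To allow any number of components we bring in the second Chern class. The following lemma plays the part of the bound $E^2\ge-2$ for curves on a K3 surface.

\begin{lem}
If $E$ is a prime divisor and $\omega$ is ample on a Calabi--Yau $n$-fold $X$, then $E^2\cdot\omega^{n-2}\ge-2\,|c_2(X)\cdot\omega^{n-2}|$.
\end{lem}

\begin{proof}
We may take $\omega$ rational. Two known results will be used. The first is Bogomolov's instability theorem, in the higher-dimensional form of \cite[\S3]{Lan}. Let $\mathcal G$ be a torsion-free sheaf whose discriminant $\Delta=2({\rm rk}\,\mathcal G)c_2-({\rm rk}\,\mathcal G-1)c_1^2$ satisfies $\Delta\cdot\omega^{n-2}<0$. Then there is a subsheaf $\mathcal G'$ for which
$$\eta=c_1(\mathcal G')/{\rm rk}\,\mathcal G'-c_1(\mathcal G)/{\rm rk}\,\mathcal G$$
has $\eta^2\cdot\omega^{n-2}>0$ and $\eta\cdot\omega^{n-1}>0$. The second is that, when $K_X$ is pseudo-effective, every torsion-free quotient of $\Omega^1_X$ has pseudo-effective determinant \cite{CP}. Hence $-c_1(\mathcal G')$ is pseudo-effective for every subsheaf $\mathcal G'\subset T_X$.

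Let $\mathcal G$ be the kernel of the natural map $T_X\to\O_E(E)$. The cokernel is supported on the singular locus of $E$; let $\Sigma\ge0$ be its cycle of codimension two in $X$. Additivity of the Chern character gives $c_1(\mathcal G)=-E$ and ${\rm ch}_2(\mathcal G)=-c_2(X)-\frac12E^2+\Sigma$. Thus
$$\Delta=2n\,c_2(X)+(n+1)E^2-2n\,\Sigma.$$
If the lemma fails, then $\Delta\cdot\omega^{n-2}<0$, and we obtain $\mathcal G'$ and $\eta$ as above.

Since $E^2\cdot\omega^{n-2}<0$, we can choose $a>0$ so that $u=\omega+aE$ has $u\cdot E\cdot\omega^{n-2}=0$. The form $u\cdot\omega^{n-2}$ is then non-negative on every prime divisor. Also $u^2\cdot\omega^{n-2}=u\cdot\omega^{n-1}>0$, so the Hodge index theorem gives $\eta\cdot u\cdot\omega^{n-2}>0$. This says that $c_1(\mathcal G')\cdot u\cdot\omega^{n-2}>0$, contradicting the pseudo-effectivity of $-c_1(\mathcal G')$.
\end{proof}

\begin{prop}
If the form $c_2(X_i)\cdot D^{n-2}$ is the same for all members of an unbounded sequence, then its limit $\theta$ satisfies $F(\theta)=H(\theta)=0$.
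\end{prop}

\begin{proof}
We have $F(\theta)=0$ by Proposition 3.2. Suppose that $H(\theta)\ne0$. Then $R_\theta=0$ and $\theta$ is regular, so we may use the notation above. Along a subsequence, $N_i=\sum_{j=1}^ka_{ij}E_{ij}$ with $k$ fixed and the $E_{ij}$ prime. Divide the equation
$$D=P_i+\sum_ja_{ij}E_{ij}$$
by the largest of the norms of the terms on the right, which tends to infinity. A further subsequence gives a limiting relation $p_0+p_1+\dots+p_k=0$, whose terms are not all zero. Each $p_j\cdot\theta^{n-1}$ is non-negative, and hence zero. By Lemma 4.1 we have $p_0\in\R\theta$.

Suppose that $p_j=a\theta$. The form $a\,z^2\cdot\theta^{n-2}$ has at most one positive eigenvalue, being a limit of such forms. Since $\rho\ge3$, this forces $a\ge0$. It follows that the set $J$ of indices with $p_j\notin\R\theta$ is non-empty.

For $j\in J$ we have $p_j^2\cdot\theta^{n-2}<0$. So $E_{ij}^2\cdot\omega_i^{n-2}\le-\varepsilon\|E_{ij}\|^2$ for some $\varepsilon>0$ and all large $i$. By Lemma 4.3 the integral classes $E_{ij}$ are bounded, and we may take them to be independent of $i$. Then $\sum_{j\in J}p_j$ is a non-zero effective class on every $X_i$. Our relation shows that it is a negative multiple of $\theta$. Therefore
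\begin{equation}\label{sign}
\theta\cdot\omega_i^{n-1}<0<\omega_i^n.
\end{equation}

Rescale $\omega_i$ so that $\omega_i=\theta+\zeta$, where $\zeta\ne0$ tends to zero in a fixed complement to $\R\theta$. With $\alpha=\zeta\cdot\theta^{n-1}$ and $\beta=\zeta^2\cdot\theta^{n-2}$, we have
\begin{align*}
\omega_i^n&=n\alpha+\tbinom n2\beta+O(\|\zeta\|^3),\\
\theta\cdot\omega_i^{n-1}&=(n-1)\alpha+\tbinom{n-1}2\beta+O(\|\zeta\|^3).
\end{align*}
By (\ref{sign}), $\alpha=O(\|\zeta\|^2)$. So the limit points of $\zeta/\|\zeta\|$ lie in the kernel of $\theta^{n-1}$ and outside $\R\theta$. Hence $\beta\le-\varepsilon'\|\zeta\|^2$ for some $\varepsilon'>0$. For large $i$ this gives
$$n\,\theta\cdot\omega_i^{n-1}-(n-1)\,\omega_i^n=-\tbinom n2\beta+O(\|\zeta\|^3)>0,$$
which contradicts (\ref{sign}).
\end{proof}

One case with $e(X)=\rho-1$ can be settled by elementary arithmetic.

\begin{prop}
Suppose that $F$ is non-singular over $\C$. The manifolds with form $F$ which admit a birational morphism onto a $\Q$-factorial projective variety of Picard number one are bounded up to flops.
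\end{prop}

\begin{proof}
The coordinates of the linear form $x^{n-1}$ are integral polynomials in $x$ with no common non-trivial complex zero. By the Nullstellensatz, the ideal which they generate over $\Z$ contains $rx_1^m,\dots,rx_\rho^m$, for positive integers $r$ and $m$ depending only on $F$.

Let $A\in L$ be the primitive class on the ray of pull-backs of ample classes. The greatest common divisor $d$ of the coordinates of $A^{n-1}$ divides $r$. Choose $B\in L$ with $B\cdot A^{n-1}=d$. Then $B-(d/A^n)A$ is a combination of exceptional divisors, and by adding integral multiples of these to $B$ we can make it effective. Now $B$ is big, with volume $d^n/(A^n)^{n-1}\le r^n$, and Lemma 1.1 applies.
\end{proof}

\begin{rem}
The natural goal is boundedness for every $F$ once the Chern data are given, with no condition on divisors. We have not proved this for $n\ge4$. For regular $F$, Corollary 2.1 always provides a fixed big class. What is missing is a bound for its volume when the limit is a zero of the Hessian and the negative part has many components. For $\rho=3$, with $F$ as in the Corollary and $c_2$ given, an unbounded sequence would have to tend to a real inflexion point, with two divisors contracted by a map that is not a morphism. We also do not treat limits which are non-regular zeros, such as singular points of $F=0$.
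\end{rem}

We can now assemble the Main Theorem. If any part failed, the collection in question would contain an unbounded sequence, and its limit $\theta$ would be a zero of $F$ by Proposition 3.2. In (i) this contradicts Proposition 4.2(b). In (ii) it contradicts Proposition 4.2(a) together with Lemma 2.2(b). In (iii) we choose the $\omega_i$ outside $U$, so that $\theta$ is outside $U$, and this contradicts Proposition 4.4. The Corollary follows from part (i), Lemma 2.2(a) and Proposition 4.5.

\end{document}
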